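# Slow Relaxation in the Fiber Bundle Model of Fracture: Exact Tails and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, to leading exponential order, the probability that an equal-load-sharing bundle of $N$ random fibers needs at least $t$ redistribution steps to relax. For $t$ proportional to $N$ we find the rate at every load, for a class of threshold distributions that includes all power laws and Weibull distributions. At the critical load the probability is $\exp[-(C+o(1))t^{3/2}/\sqrt N]$, with an explicit $C$, whenever the load curve has a unique quadratic maximum. The longest decay time of the tail diverges as $|\sigma-\sigma_c|^{-2/3}$, with equal amplitudes on the two sides. Finally, every threshold distribution at every load relaxes in $O(\sqrt N)$ steps, and this bound is sharp.

## I. Introduction

How many steps does a loaded fiber bundle take to settle or to collapse? Pradhan and Chakrabarti [1] use this question to introduce critical phenomena. They analyze the recursion for the average number of intact fibers and find the same exponents for uniform and for linearly increasing threshold densities. In particular, the relaxation parameter diverges as $\tau\propto(\sigma_c-\sigma)^{-1/2}$. For uniform thresholds they obtain the step counts

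$$
\tfrac{\pi}{2}(\sigma-\sigma_c)^{-1/2}\quad(\sigma>\sigma_c),\qquad \tfrac14\ln N\,(\sigma_c-\sigma)^{-1/2}\quad(\sigma<\sigma_c).
$$

Pradhan and Hemmer [2] treat general distributions in the same averaged description. Roy, Kundu and Manna [3] find numerically that the mean number of steps grows as $N^{1/3}$ when each sample is loaded to its own strength.

In an actual bundle the number of steps $T$ is random. Here we keep the randomness and determine the upper tail of $T$, which to our knowledge has not been done before. The parameter $1/\tau$ turns out to be the initial slope of a function that we can calculate in full. We then prove that its critical form is universal.

Section II introduces the quantities of interest, and Section III the model. Section IV gives the results. Related works and discussions follow in Sections V and VI, and the longer proofs are in the Appendix.

## II. Critical phenomena and rare samples

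An equilibrium phase transition appears as a singularity of the free energy. The corresponding quantities for a relaxation process are

$$
I(\rho)=-\lim_{N\to\infty}\frac1N\ln\Pr(T\ge\rho N),\qquad 
\psi(s)=\lim_{N\to\infty}\frac1N\ln\langle e^{sT}\rangle\quad(s>0). \tag{1}
$$

Brackets denote the average over samples. We call $I$ the rate function and $\psi$ the free energy. Once $I$ is known, dividing the range of $T/N$ into short intervals gives

$$
\psi(s)=\Big[\sup_\rho\,\{s\rho-I(\rho)\}\Big]_+, \tag{2}
$$

where $[y]_+=\max(y,0)$. The longest decay time present in the tail is

$$
\tau_*=\sup_\rho\frac{\rho}{I(\rho)} .
$$

Thus $\psi(s)$ vanishes exactly when $s\le1/\tau_*$.

## III. The Fiber Bundle Model

The Fiber Bundle Model (FBM) goes back to Peirce [4] and Daniels [5]. A load $N\sigma$ hangs from $N$ parallel fibers. Their thresholds $x_i>0$ are independent, with cumulative distribution $P$.

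When $k$ fibers are broken, each survivor carries the stress $N\sigma/(N-k)$. In one step, all survivors whose thresholds have been reached break together. The process ends when no further fiber breaks, and $T$ is the number of steps in which something broke. This definition covers both survival and collapse.

## IV. Equal Load Sharing FBM

### A. Fiber strength distributions and the load curve

The load curve is $F(x)=x[1-P(x)]$, and the critical load is $\sigma_c=\sup F$. We write $\epsilon=\sigma-\sigma_c$. Where a density $p$ exists, put

$$
\Lambda(x)=\frac{xp(x)}{1-P(x)}=1-\frac{d\ln F}{d\ln x}.
$$

We shall use two conditions.

**(M)** $P$ is continuous, and $\Lambda$ is continuous and nondecreasing on $\{x:0<P(x)<1\}$.

**(Q)** $F$ attains $\sigma_c$ at a point $x_c$, is $C^2$ near $x_c$ with $F''(x_c)<0$, and stays bounded away from $\sigma_c$ outside every neighborhood of $x_c$.

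Both hold for the power laws $P=x^\nu$ on $[0,1]$, where $\Lambda=\nu x^\nu/(1-x^\nu)$. Both also hold for the Weibull distributions $P=1-e^{-x^\omega}$, where $\Lambda=\omega x^\omega$.

### B. The recursive dynamics of a single sample

Fiber $i$ fails once the broken fraction reaches its *failure point* $V_i=[1-\sigma/x_i]_+$. These points are independent, with distribution function

$$
g(u)=P\Big(\frac{\sigma}{1-u}\Big),\qquad g(1)=1 .
$$

Let $\Phi(y)$ count the points with $V_i\le y/N$. The number of broken fibers obeys the exact recursion

$$
K_{t+1}=\Phi(K_t),\qquad K_0=0,\qquad T=\min\{t:K_{t+1}=K_t\}.
$$

Replacing $\Phi$ by its mean gives the recursion of [1].

Define the *backlog* $A(u)=\Phi(Nu)-Nu$. A step starting at $k$ has size $A(k/N)$. Since $\Phi$ is nondecreasing,

$$
\Phi(k)\ge k+1\ \text{ for integers }0\le k<K_T,\qquad A\ge0\ \text{ on }[0,K_T/N]. \tag{3}
$$

With $x=\sigma/(1-u)$, put $\lambda(u)=\Lambda(x)=(1-u)g'/(1-g)$. Direct calculation gives

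$$
1-g(u)=(1-u)\frac{F(x)}{\sigma},\qquad d\ln g'=d\ln\lambda+\frac{1-\lambda}{1-u}\,du. \tag{4}
$$

Under (M), therefore, $g$ is convex on the interval where $\lambda\le1$.

### C. Solution for the rate function and the free energy

Assume (M) and $0<P(\sigma)<1$. For other loads, $T\le1$. Let $\bar u=\sup\{u:g(u)<1\}$, so that $T\le\bar uN+2$.

For $\sigma\ge\sigma_c$ we have $g(u)\ge u$, and we set $a_0=1$. For $\sigma<\sigma_c$, let $a_0$ minimize $g(u)/u$. By (4) the minimum is below 1, so

$$
g'(a_0)=\frac{g(a_0)}{a_0}<1,\qquad \lambda(a_0)=\frac{g(a_0)(1-a_0)}{a_0[1-g(a_0)]}<1. \tag{5}
$$

In this case $g$ is convex and $g(u)/u$ is nonincreasing on $(0,a_0]$.

We need the functions

$$
h(w)=w-1-\ln w,\qquad j(w)=w+(1-w)\ln(1-w),
$$

$$
d(a\|q)=a\ln\frac aq+(1-a)\ln\frac{1-a}{1-q},\qquad D(a)=d(a\|g(a)).
$$

On $[0,1]$ the function $j$ is increasing and convex, and

$$
\tfrac12w^2\le j(w)\le w^2,\qquad \max_w\{sw-j(w)\}=h(e^{-s}), \tag{6}
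$$

with the maximum at $w=1-e^{-s}$.

**Theorem 1.** *Assume (M) and $0<P(\sigma)<1$. The limits (1) exist for $0<\rho<\bar u$ and $s>0$, and*

$$
I(\rho)=\min_{\substack{0\le a\le a_0\\ \rho\le\ell\le\bar u-a}}\Big\{D(a)+\int_a^{a+\ell}h(\lambda(u))\,du+\ell\,j(\rho/\ell)\Big\}, \tag{7}
$$

$$
\psi(s)=\Big[\sup_{\substack{0\le a\le a_0\\ a<b\le\bar u}}G(a,b)\Big]_+,\qquad G(a,b)=\int_a^b\big[h(e^{-s})-h(\lambda)\big]du-D(a). \tag{8}
$$

Equation (7) is proved in Appendix B. Equation (8) then follows from (2) and (6).

The three terms in (7) have a simple meaning. The first is the cost of nearly stopping the cascade at damage $a$. The second is the cost of making the sample's own load curve flat from $a$ to $a+\ell$. The third is the cost of crossing this plateau slowly enough.

#### 1. Power-law distributions

Let $P=x^\nu$ and $f=h(e^{-s})$. Let $w_-=e^{-s}$ and $w_+>1$ be the two roots of $h(w)=f$, and put

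$$
x_\pm=\Big(\frac{w_\pm}{\nu+w_\pm}\Big)^{1/\nu},\qquad F_\pm=F(x_\pm)=\frac{\nu x_\pm}{\nu+w_\pm}.
$$

For all $0<\sigma<1$ and $s>0$, the free energy is

$$
\psi(s)=\nu\Big[1+\ln\frac{\sigma}{F_-}-\frac{\sigma}{F_+}\Big]_+ . \tag{9}
$$

For uniform thresholds, $\nu=1$ and $F_\pm=w_\pm/(1+w_\pm)^2$.

To derive (9), write $\mu=ug'/g=\nu u/(1-u)$ and note that $\lambda=\nu g/(1-g)$. Integration gives

$$
G=\ln\frac{g(a)}a+(1-a)\ln\mu(a)-(1-b)\ln\lambda(b)+(\nu+1+f)(b-a),
$$

with $\partial_aG=h(\mu(a))-f$ and $\partial_bG=f-h(\lambda(b))$. Define $a_-$ and $b_+$ by $\mu(a_-)=w_-$ and $b_+=1-\sigma/x_+$. Then $a_-<a_0$.

Since $G(a,a)\le0$, a positive value of $G$ requires $a<b_+$, and the best $b$ is then $b_+$. On $[0,\min(a_0,b_+)]$ we have $\mu\le\max(1,\lambda)\le w_+$. Hence the best $a$ is $\min(a_-,b_+)$.

If $a_-<b_+$, substitution gives (9). Otherwise $\psi=0$ and $\sigma\ge\sigma_1=\nu x_+/(\nu+w_-)>F_+$. The expression inside the brackets of (9) decreases in this range, and at $\sigma_1$ it equals $G(a_-,a_-)/\nu\le0$. So (9) holds here too.

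#### 2. Relaxation parameter

Return to any distribution satisfying (M), and take $\sigma<\sigma_c$. By (5) and convexity, $g$ has exactly one fixed point $u^*$ in $[0,a_0]$. The relaxation parameter of [1] is given by $e^{-1/\tau}=g'(u^*)=\lambda(u^*)$. We claim that

$$
I(\rho)=\rho/\tau+o(\rho)\qquad(\rho\to0). \tag{10}
$$

The choice $a=u^*$, $\ell=\rho/[1-\lambda(u^*)]$ gives the upper bound. Any minimizer in (7) must therefore have $a\to u^*$ and $\ell\to0$. By (6), its last two terms add up to at least $-\rho\ln\lambda(a+\ell)$, which gives the lower bound.

### D. Universality

Does the critical behavior depend on the threshold distribution? Under (Q), define

$$
u_c=P(x_c),\qquad \kappa=\frac{x_c^3|F''(x_c)|}{\sigma_c^2},\qquad \Sigma^2=x_c^2u_c(1-u_c).
$$

Here $0<u_c<1$, since $p(x_c)=\sigma_c/x_c^2>0$. The quantity $\Sigma^2/N$ is Daniels' asymptotic variance of the bundle strength [5].

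The function $g$ is $C^2$ in $(u,\sigma)$ near $(u_c,\sigma_c)$, where $g''=\lambda'=\kappa$. As $v=u-u_c$ and $\epsilon$ tend to zero,

$$
\begin{gathered}
g(u)-u=\epsilon/x_c+O(v^2+\epsilon^2),\qquad g',\ \lambda=1+\kappa v+o(v)+O(\epsilon),\\
D(u)=(1+o(1))\frac{[g(u)-u]^2}{2u_c(1-u_c)} .
\end{gathered}\tag{11}
$$

**Theorem 2.** *Assume only (Q). Let $t$ and $\sigma$ depend on $N$ so that*

$$
N^{1/3}(\ln N)^{2/3}\ll t\ll N,\qquad \epsilon=O\big((t/N)^{3/4}\big).
$$

*Then*

$$
-\ln\Pr(T\ge t)=(1+o(1))\left[\frac{N\epsilon^2}{2\Sigma^2}+\frac{\sqrt{2\kappa}}{3}\,\frac{t^{3/2}}{\sqrt N}\right]. \tag{12}
$$

The proof is in Appendix C. The distribution enters only through $\kappa$ and $\Sigma$. Power laws have $\kappa=(\nu+1)^2/\nu$, and Weibull distributions have $\kappa=\omega e^{1/\omega}$. The range of $t$ reaches to within a logarithmic factor of the scale $N^{1/3}$ seen in [3].

### E. Approach to the critical point

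**Corollary.** *Assume (M) and (Q). As $s\to0$ with $\epsilon=O(s^{3/2})$,*

$$
\psi(s)=\Big[\frac{2s^3}{3\kappa}-\frac{\epsilon^2}{2\Sigma^2}+o(s^3)\Big]_+ . \tag{13}
$$

*Consequently, as $\sigma\to\sigma_c$ from either side,*

$$
\tau_*=(1+o(1))\Big(\frac{4\Sigma^2}{3\kappa}\Big)^{1/3}|\sigma-\sigma_c|^{-2/3}. \tag{14}
$$

*Proof.* By (M) and (11), the integrand in (8) is positive on a single interval, with ends $u_c\pm s/\kappa+o(s)$. Its integral there is $2s^3/(3\kappa)+o(s^3)$. Its integral from $u_c-3s/\kappa$ to the left end is $-10s^3/(3\kappa)+o(s^3)$.

Hence $G(a,b)>0$ requires $|a-u_c|\le3s/\kappa$. In that range $D(a)=\epsilon^2/(2\Sigma^2)+o(s^3)$, which proves the upper bound in (13).

For the lower bound, take $[a,b]$ to be the interval of positivity. At its left end $ug'-g<0$, so convexity and (5) give $a\le a_0$. Finally, (14) follows because $1/\tau_*$ is the point at which $\psi$ becomes positive. ∎

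For uniform thresholds, $\kappa=4$ and $\Sigma^2=1/16$, so $\tau_*\simeq(48\epsilon^2)^{-1/3}$.

### F. Arbitrary threshold distributions

What survives when the load curve has plateaus, jumps or many maxima?

**Theorem 3.** *There are absolute constants $C,c>0$ such that, for every threshold distribution, every load and all $N$ and $t\ge0$,*

$$
\Pr(T\ge t)\le Ce^{-ct^2/N}. \tag{15}
$$

*In particular, $\langle T\rangle=O(\sqrt N)$ uniformly. For $P(x)=1-1/x$ on $x\ge1$ and $\sigma=1+N^{-1/2}$, the probability $\Pr(T\ge\sqrt N)$ is bounded away from zero.*

The proof is in Appendix D.

## V. Some related works on FBM and other cascades

The closest works on the number of steps in the FBM are [1–3]. Cascade durations have also been studied in bootstrap percolation [6] and in interdependent networks [7].

Large deviations of how far a cascade spreads have been treated by Angel and Kolesnik [8] for bootstrap percolation. Fontanari [9] recently studied them in Granovetter's threshold model, which has the same type of recursion as ours. A duration is not determined by the coarse empirical distribution of thresholds, and this is why (7) contains its third term.

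Several ideas below come from the theory of random trees:

- The relation between empirical processes, parking functions and breadth-first search is developed by Chassaing and Marckert [10].
- Tails of tree heights are studied in [11, 12]. Our Lemma 2 adapts the classical count of vertices at a given depth.
- The comparison of height with a sum of reciprocal queue lengths is used by Addario-Berry [13]. Appendix D needs it for an arbitrary moving barrier.

Nachmias and Peres [14] proved an upper bound $\exp(-cy^{3/2})$ on the probability that a critical random graph has a component of diameter above $yn^{1/3}$. Equation (12) has the same exponent, in a different model and with the exact constant.

## VI. Discussions

The averaged recursion gives the initial slope (10) of the rate function. The full function contains a second diverging time, with exponent $2/3$, which is defined on both sides of the critical load.

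This is consistent with the exponent $1/2$ for typical samples. Equation (12) suggests the reason for the difference. A rare sample can have its own strength at the applied load, at a Gaussian cost, and it then relaxes like a critical bundle.

Theorems 1 and 2 give the leading behavior of logarithms of probabilities. They do not give prefactors, or the distribution for $t$ of order $N^{1/3}$ and below.

## Appendix

### A. Three estimates

**Lemma 1 (flattening).** *Let $E$ be a finite union of disjoint intervals $(a,b]$ with $g(b)<1$. Suppose that $\lambda$ is positive, continuous and of bounded variation on their closures. Let $\Pr_E$ be the law obtained by changing the hazard rate of each failure point from $\lambda/(1-u)$ to $1/(1-u)$ on $E$. Then $\ln(d\Pr/d\Pr_E)$ is the sum over these intervals of*

$$
-N\int_a^bh(\lambda)\,du+\big[A\ln\lambda\big]_a^b-\int_a^bA\,d\ln g'. \tag{16}
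$$

*Proof.* The product of the $N$ likelihood ratios has logarithm

$$
\int_E\ln\lambda\,d\Phi(Nu)-\int_E[N-\Phi(Nu)]\frac{\lambda-1}{1-u}\,du .
$$

Insert $\Phi(Nu)=Nu+A(u)$, integrate $\int\ln\lambda\,dA$ by parts, and use (4). ∎

Under $\Pr_E$ the density is constant on each interval of $E$. Given the counts in disjoint subintervals, the points within them are therefore independent and uniform.

Below, an *orbit* is a sequence of iterates of $\Phi$, and $(n)_r=n(n-1)\cdots(n-r+1)$.

**Lemma 2 (a flat stretch).** *Let $k'=k+L$, and fix $\Phi(k)=k+z$ and $\Phi(k')=k'+z'$ with $z,z'\ge1$. Suppose that the $n=L+z'-z$ points in $(k/N,k'/N]$ are independent and uniform. Let $1\le r\le L$.*

*(a) The orbit of $k$ arrives at $k'$ in exactly $r$ steps with probability at most $z\exp\{-Lj([r-2z']_+/L)\}$.*

*(b) If $z=z'=1$, the orbit of $k+1$ arrives at $k'+1$, using at least $r$ steps, with probability at least $L^{-2}e^{-Lj(r/L)}$.*

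*Proof.* (a) Call $((c-1)/N,c/N]$ cell $c$. Rank the fibers by cell, breaking ties by label. Write the orbit as $k_0=k,k_1,\dots$. A fiber with rank in $(k_i,k_{i+1}]$ lies in a cell numbered in $(k_{i-1},k_i]$.

If $k_r=k'$, we can trace backwards from the fiber of rank $k'+z'$. This gives a chain $y_1,\dots,y_r$ of fibers in strictly increasing cells. The fiber $y_1$ lies in one of the first $z$ cells of the stretch, and the cell of $y_{i+1}$ equals the rank of $y_i$.

Fix the labels in the chain, the cell of $y_1$, and the cells of all fibers outside the chain. Later members of the chain do not affect the rank of $y_i$. Thus the cells of $y_2,\dots,y_r$ are determined one after another, and the probability is at most

$$
z\,(n)_rL^{-r}\le z\prod_{i=1-z'}^{r-z'}(1-i/L).
$$

We may assume $r\ge2z'$. The factors with $|i|<z'$ have product at most 1. The others have product at most $\prod_{i=1}^{r-2z'}(1-i/L)$. Comparison with $j(w)=-\int_0^w\ln(1-y)\,dy$ proves (a).

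(b) Put $z_0=1$. Positive step sizes $z_1,\dots,z_m$ with sum $L$ occur with the multinomial probability

$$
L^{-L}\,L!\prod_{i=1}^m\frac{z_{i-1}^{z_i}}{z_i!}.
$$

This is $L^{-L}$ times the number of trees on $\{0,\dots,L\}$, rooted at 0, with these level sizes.

By Cayley's forest formula, there are $(L)_r(r+1)(L+1)^{L-r-1}$ pairs consisting of such a rooted tree and a vertex at depth $r$. Each tree occurs at most $L$ times. The probability of at least $r$ steps is therefore at least $(L)_rL^{-r-2}\ge L^{-2}e^{-Lj(r/L)}$. ∎

Call $a$ *visible* if $a=0$, or if $g(u)\ge ug(a)/a$ for all $u\le a$.

**Lemma 3 (lower bound).** *Let $a$ be visible and $b=a+\ell$, where $a,\ell,t,\sigma$ may depend on $N$. Suppose that $g(0)$, $1-g(b)$, $1-b$ and $1-t/(N\ell)$ are bounded below by a positive constant. Suppose that $\ln\lambda$ is continuous and uniformly bounded on $[a,b]$, and that the total variation $W$ of $\ln g'$ there is bounded. If $t^2/(N\ell)\gg\ln N$, then for each fixed integer $m\ge1$,*

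$$
-\ln\Pr(T\ge t)\le N\Big[D(a)+\int_a^bh(\lambda)\,du+\ell j\Big(\frac t{N\ell}\Big)\Big]+\frac{2tW}{m}+O(\ln N).
$$

*Proof.* Put $k=\lceil Na\rceil$. Require exactly $k+1$ points in $[0,a]$ and none in $(a,k/N]$. By Stirling's formula this has probability $\exp[-ND(a)-O(\ln N)]$.

The first of these points, in order of label, equals 0 with probability at least $g(0)$. By visibility, each of the other $k$ is at most $i/N$ with probability at least $i/k$, for $1\le i\le k$. There are $(k+1)^{k-1}$ parking functions among the $k^k$ maps of $\{1,\dots,k\}$ to itself. Comparison with uniform cells therefore shows that $\Phi(i)>i$ for all $i\le k$ with conditional probability at least $g(0)/(k+1)$. Since $\Phi(k)=k+1$, the cascade then visits $k+1$.

Next take $m$ consecutive stretches of $L=\lfloor(N\ell-1)/m\rfloor$ cells, starting at $k$. Let $E$ be their union, put $r=\lceil t/m\rceil$, and work under $\Pr_E$. This does not change the probabilities just calculated.

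If a stretch starts at $i$ with backlog 1, its number of points is binomial with parameters $N-i-1$ and $L/(N-i)$. The value $L$ is a mode, so it has probability at least $1/N$. Given this value, Lemma 2(b) applies.

We also need a small backlog. The Dvoretzky–Kiefer–Wolfowitz inequality [15] says that an empirical distribution function of $L$ points deviates anywhere by more than $y$ with probability at most $2e^{-2Ly^2}$. Thus $|A|\le2r+1$ on the stretch, except with probability $2e^{-8r^2/L}$. By (6) and $r^2/L\gg\ln N$, this is negligible beside the bound in Lemma 2(b).

Impose all these requirements on each stretch. Then $T\ge t$, and (16) is at least $-N\int_a^bh(\lambda)\,du-(2r+1)W-O(1)$. Since $mLj(r/L)=N\ell j(t/N\ell)+O(1)$, the result follows. ∎

### B. Proof of Theorem 1

Let $I_0(\rho)$ denote the right side of (7). By compactness and Fatou's lemma, the minimum is attained and $\liminf_{\delta\downarrow0}I_0(\rho-\delta)\ge I_0(\rho)$.

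#### 1. Lower bound on the probability

Move a minimizing pair $(a,\ell)$ slightly towards $(0,\ell_1)$, where $\rho<\ell_1<\bar u$. With an arbitrarily small increase in cost, we obtain $\ell>\rho$ and $a+\ell<\bar u$.

For $\sigma<\sigma_c$, every $a\le a_0$ is visible. Suppose that $\sigma\ge\sigma_c$ and that $a$ is not visible. Let $a'<a$ minimize $g(u)/u$ on $(0,a]$, and let $q\ge1$ be the minimum. Then $a'$ is visible and $g'(a')=q$, so $\lambda(a')\ge1$.

Thus $h(\lambda)$ is nondecreasing to the right of $a'$. Moreover,

$$
D(a)\ge d(a\|qa)\ge d(a'\|qa')=D(a'),
$$

because $u\mapsto d(u\|qu)$ is convex, nonnegative and zero at 0. Replacing $a$ by $a'$ therefore does not increase the cost.

Apply Lemma 3 with $t=\lceil\rho N\rceil$, and let $N\to\infty$ and then $m\to\infty$. This gives $\Pr(T\ge\rho N)\ge e^{-NI_0(\rho)-o(N)}$.

#### 2. Upper bound on the probability

Fix small $\delta,\eta>0$ and put $b_1=\bar u-\delta$. Choose $b_0\in[0,b_1]$ such that $\lambda\le1$ on $(0,b_0]$ and $\lambda\ge1$ on $(b_0,b_1]$. Divide $[0,b_1]$ into the block $[0,b_0]$ and finitely many blocks of length at most $\eta$.

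Call a step *slow* if its size is at most $\sqrt N$. At most $\sqrt N$ steps are not slow, and at most $\delta N+2$ steps start beyond $Nb_1$.

In each block in which a slow step starts, mark the first and last such starting points, $k_i\le k_i'$. Put $L_i=k_i'-k_i$, and let $r_i\le L_i$ be the number of steps between them. For large $N$, the event $T\ge\rho N$ implies

$$
\sum_i[r_i-2\sqrt N]_+\ge(\rho-2\delta)N. \tag{17}
$$

Let $Nu_{\min}$ and $Nu_{\max}$ be the extreme marks, and put $a=\min(u_{\min},a_0)$. Specify the marks, the $r_i$, and the values of $\Phi$ at the marks and at $Na$. There are only polynomially many specifications, so it suffices to bound the probability of one of them.

Let $E$ be the union of $(a,\min(u_{\max},b_0)]$, which may be empty, and the stretches $(k_i/N,k_i'/N]$. Put $\ell=|E|$. By (17), $\ell\ge\rho-2\delta$. The set $E$ has no gaps to the left of $b_0$, and $h(\lambda)$ is nondecreasing to the right of $b_0$. Hence

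$$
\int_Eh(\lambda)\,du\ge\int_a^{a+\ell}h(\lambda)\,du .
$$

We now estimate (16). To the left of $b_0$ we have $A\ge0$, $\lambda\le1$ and $d\ln g'\ge0$. The last integral and the right boundary term are therefore nonpositive.

On a marked stretch to the right of $b_0$, monotonicity of $\Phi$ gives $0\le A\le\eta N+\sqrt N$. Boundary terms at marks are $O(\sqrt N)$. If $W$ is the variation of $\ln g'$ on $[0,b_1]$, then on the specified event

$$
\ln\frac{d\Pr}{d\Pr_E}\le-N\int_a^{a+\ell}h(\lambda)\,du-A(a)\ln\lambda(a)+\eta WN+o(N). \tag{18}
$$

Under $\Pr_E$, the count $\Phi(Na)$ is still binomial. Its specified value has probability at most

$$
\exp\{-Nd(a+A(a)/N\,\|\,g(a))\}\le\exp\{-ND(a)+A(a)\ln\lambda(a)+o(N)\}. \tag{19}
$$

If $a=u_{\min}$, this inequality follows from $A(a)\le\sqrt N$ and uniform continuity. Otherwise $a=a_0$, and it is the tangent inequality for the convex function $d(\cdot\|g(a_0))$. Indeed, by (5), the slope of this function at $a_0$ is $-\ln\lambda(a_0)$.

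Given all the specified counts, the stretches are independent under $\Pr_E$. Lemma 2(a), (17) and Jensen's inequality bound the probability of the specified crossings by

$$
\exp\{-N\ell j((\rho-2\delta)/\ell)+o(N)\}. \tag{20}
$$

When we combine (18)–(20), the terms containing $A(a)$ cancel. We obtain

$$
\Pr(T\ge\rho N)\le\exp\{-NI_0(\rho-2\delta)+\eta WN+o(N)\}.
$$

Let $N\to\infty$, then $\eta\to0$, and then $\delta\to0$. ∎

### C. Proof of Theorem 2

Put $\rho=t/N$ and $S=N\rho^{3/2}$. The assumptions give

$$
\ln N\ll S\ll t,\qquad \rho^{-1/2}=o(t),\qquad N\epsilon^2=O(S).
$$

Choose a fixed interval $J$ around $u_c$ on which, for large $N$, $\lambda$ increases and $\frac34\kappa\le g''\le\frac54\kappa$. By (Q) and (4), there is $c_0>0$ such that

$$
1-g(u)\le(1-2c_0)(1-u)\qquad(u\notin J). \tag{21}
$$

The constant in (12) comes from

$$
\min_{\ell>0}\Big\{\frac{\kappa^2\ell^3}{24}+\frac{\rho^2}{2\ell}\Big\}=\frac{\sqrt{2\kappa}}3\rho^{3/2},\qquad\text{attained at }\ell=\sqrt{2\rho/\kappa}. \tag{22}
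$$

#### 1. Lower bound on the probability

Take this $\ell$ and $a=u_c-\ell/2$. By (11), $ag'(a)<g(a)$. Convexity then makes $g(u)/u$ decreasing on $J\cap[0,a]$. To the left of $J$, (21) keeps $g(u)/u$ above a constant greater than 1, whereas $g(a)/a\to1$. Thus $a$ is visible.

By (11), the square bracket in Lemma 3 equals

$$
\frac{\epsilon^2}{2\Sigma^2}+\frac{\kappa^2\ell^3}{24}+\frac{\rho^2}{2\ell}+o(\rho^{3/2}).
$$

Also $tW=O(S)$. Letting $N\to\infty$ and then $m\to\infty$ gives the required bound.

#### 2. Upper bound on the probability

Fix a large $R$ and then a small $\delta$. We first show that almost all steps start in the window $|v|\le2R\sqrt\rho$, where $v=u-u_c$.

*Steps outside $J$.* By (21) and the Chernoff bound, for $k/N\notin J$,

$$
\Pr\{N-\Phi(k)>(1-c_0)(N-k)\}\le e^{-c_1(N-k)} .
$$

Except with probability $Ne^{-c_1\delta t}$, every such step with $N-k\ge\delta t$ reduces the number of survivors by a fixed factor. At most $\delta t+O(\ln N)$ steps then start outside $J$.

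*Early arrest.* Put $u_-=\lfloor N(u_c-R\sqrt\rho)\rfloor/N$ and $Z_i=K_i-K_{i-1}$. Given the past, $Z_{i+1}$ is binomial with $N-K_i$ trials. When $K_{i-1}/N$ and $K_i/N$ lie in $J\cap[0,u_-]$, its success probability is at most

$$
\int_{K_{i-1}/N}^{K_i/N}\frac{\lambda\,du}{1-u}\le\frac{\lambda(u_-)Z_i}{N-K_i}.
$$

Its conditional mean is therefore at most $\lambda(u_-)Z_i$. Consequently, at least $t/2$ steps start in this region with probability at most $N\lambda(u_-)^{t/2-1}\le Ne^{-\kappa RS/3}$. Outside the two exceptional events so far, $T\ge t$ forces $K_T>Nu_-$, and hence $A(u_-)\ge0$.

*The rest of $J$.* Let $u=k/N\in J$ with $|v|\ge2R\sqrt\rho$. The bounds on $g''$, together with $g'(u_c)=1+O(\epsilon)$, give

$$
\langle A(u)-A(u_-)\rangle\ge\big(\tfrac38-\tfrac5{32}-o(1)\big)\kappa Nv^2\ge\kappa Nv^2/5 .
$$

The random part of this difference is a binomial count with mean $O(N|v|)$. By Bernstein's inequality, the difference falls below $\kappa Nv^2/10$ with probability at most $e^{-c_2N|v|^3}\le e^{-c_2R^3S}$, where $c_2$ does not depend on $R$.

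Exclude these events for all $k$. A step from such a point then advances $u$ by at least $\kappa v^2/10$. Summing over dyadic ranges of $|v|$ shows that there are $O(\rho^{-1/2})=o(t)$ such steps.

For sufficiently large $R$, all the excluded probabilities are negligible compared with (12). On the remaining part of $\{T\ge t\}$, at least $(1-2\delta)t$ steps start in the window.

*The window.* Only $O(\rho^{-1/2})$ of these steps can have size above $\delta t$. Let $k$ and $k'$ be the first and last starting points in the window with size at most $\delta t$. Denote the two sizes by $z$ and $z'$. The two points are separated by $r\ge(1-3\delta)t$ steps.

Fix these five integers, at the price of a factor $e^{o(S)}$. Put $E=(k/N,k'/N]$ and $\ell=|E|$. By (3), convexity and (11), expression (16) is at most

$$
-N\kappa^2\ell^3/24+6\kappa R\delta S+o(S).
$$

Under $\Pr_E$, the event $\Phi(k)=k+z$ has probability at most

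$$
\exp\{-Nd((k+z)/N\,\|\,g(k/N))\}=\exp\{-N\epsilon^2/(2\Sigma^2)+o(S)\}.
$$

By Lemma 2(a) and (6), the crossing has conditional probability at most $N\exp\{-(1-5\delta)^2N\rho^2/(2\ell)\}$.

Combine these three bounds, use (22), and let $N\to\infty$ and then $\delta\to0$. ∎

### D. Proof of Theorem 3

#### 1. Reduction to a walk with a moving barrier

Generate the thresholds from $N$ independent uniform points on $[0,N]$. If $\Pi(q)$ is their counting function, then $\Phi(k)=\Pi(Ng(k/N))$. Put

$$
H(q)=\#\{0\le k\le N:Ng(k/N)<q\},\qquad B(q)=1+\Pi(q)-H(q).
$$

Kill $B$ when it first becomes nonpositive. Let $X$ be the sum of $1/B(q-)$ over the points $q$ that arrive before killing.

By (3), $B$ survives at least until $Ng(K_T/N)$. For $t\ge2$, the $i$th point broken in step $t$ has $H\ge K_{t-2}+1$. Just before it arrives, $B\le Z_{t-1}+i-1$. Therefore

$$
X\ge\sum_{t=2}^T\ln\Big(1+\frac{Z_t}{Z_{t-1}}\Big)\ge(T-1)\ln2-\tfrac12\ln N, \tag{23}
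$$

where we used $1+y\ge2\sqrt y$.

We shall bound $X$ uniformly over all positive integer starting values of $B$ and all nondecreasing integer-valued step functions $H$.

#### 2. Poisson arrivals

First let $\Pi$ be a Poisson process of rate 1. Let $X_n$ be the contribution to $X$ from its first $n$ arrivals. Let $\pi_q(y)$ be the probability that $B$ is alive and equals $y$ at time $q$, with $\pi_q(0)=0$.

Between jumps of $H$ we have $\dot\pi_q(y)=\pi_q(y-1)-\pi_q(y)$. The discrete Hardy inequality gives

$$
\frac d{dq}\sum_{y\ge1}\pi_q(y)^2=-\sum_{y\ge1}[\pi_q(y)-\pi_q(y-1)]^2\le-\frac14\sum_{y\ge1}\frac{\pi_q(y)^2}{y^2}.
$$

A jump of $H$ only shifts and deletes entries, so it cannot increase $\sum\pi_q^2$. At time $m$ this sum is at most the largest Poisson probability, which is at most $m^{-1/2}$. Hence

$$
\int_m^{2m}\sum_y\frac{\pi_q(y)^2}{y^2}\,dq\le4m^{-1/2}.
$$

Use Cauchy–Schwarz for $y\le\sqrt m$, and $\sum\pi_q\le1$ for larger $y$. This gives

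$$
\int_m^{2m}\sum_y\frac{\pi_q(y)}{y}\,dq\le3\sqrt m .
$$

The left side is the expected contribution of arrivals in $[m,2m]$. Sum over $m=n,n/2,\dots$, and add $n\Pr(\Pi(2n)<n)\le2$. We find $\langle X_n\rangle\le13\sqrt n$.

We next use Khas'minskii's moment argument. The last bound is uniform in the starting value and the barrier, so it also applies conditionally after each arrival. Each summand of $X_n$ is at most 1. Expanding the $k$th power in ordered indices and conditioning successively gives $\langle X_n^k\rangle\le k!(14\sqrt n)^k$. Thus $\langle e^{X_n/(28\sqrt n)}\rangle\le2$.

Applying this conditionally to consecutive groups of $m$ arrivals gives

$$
\Pr(X_n\ge x)\le2^{\lceil n/m\rceil}e^{-x/(28\sqrt m)} .
$$

For $0<x\le n$, choose $m=\lceil(80n/x)^2\rceil$. Then

$$
\Pr(X_n\ge x)\le2e^{-x^2/(6400n)}. \tag{24}
$$

For $x>n$ the probability is zero.

#### 3. Return to $N$ fibers

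Put $n=\lfloor N/2\rfloor$. The first $n$ of the $N$ uniform points have density

$$
(N)_nN^{-n}(1-y/N)^{N-n}e^{y}
$$

relative to the first $n$ Poisson arrivals, where $y\le N$ is the last of them. This is largest at $y=n$, where Stirling's bounds make it less than 2. So (24) holds for their contribution, with prefactor 4.

Given these points, the remaining ones are uniform on the remaining interval. After rescaling, we have the same problem with $\lceil N/2\rceil$ points. Repeat until one point is left, whose contribution is at most 1.

Stage $i$ contributes a variable with $L^k$ norm $O(\sqrt{kN2^{-i}})$. Minkowski's inequality gives $\|X\|_k=O(\sqrt{kN})$, uniformly in $k\ge1$. By (23) the same bound holds for $T$, and this is equivalent to (15).

#### 4. Sharpness

For $P=1-1/x$ and $\sigma=1+N^{-1/2}$, cell 0 has probability $1-1/\sigma$. Each of the cells $1,\dots,N$ has probability $1/(N\sigma)$.

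A fiber breaks in step $t$ exactly when it ends a chain of length $t$, as in Lemma 2(a), that starts in cell 0. This chain is unique. Given its labels and the cells of the other fibers, exactly one placement produces it. Hence, for $t\le N$,

$$
\langle Z_t\rangle=(N)_t(1-1/\sigma)(N\sigma)^{1-t}\ge\sqrt N\,e^{-t^2/N-t/\sqrt N}.
$$

Since $\sum_tZ_t\le N$,

$$
\Pr(T\ge\sqrt N)\ge\frac1N\sum_{\sqrt N\le t\le2\sqrt N}\langle Z_t\rangle ,
$$

and the right side is bounded away from zero. ∎
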